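\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\renewcommand{\d}{\,{\rm d}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bom}{\boldsymbol{\omega}}
\newcommand{\by}{{\bf y}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of a comparison principle]{A short proof of the comparison principle for convolution measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42A85, 42B10, 26B25}
\keywords{Sharp Fourier restriction theory, convolution of singular measures.}

\begin{document}

\begin{abstract}
Oliveira e Silva and Quilodr\'an showed that a strictly convex perturbation of the paraboloid strictly decreases the $n$-fold convolution of projection measure, at equal heights above the boundary of the support.
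We give a short proof, which treats all dimensions and all $n\geq2$ at once and uses only polar coordinates and the convexity of a function of one variable.
We also recover their sharp Fourier extension inequality for perturbed parabolas.
\end{abstract}

\maketitle

\section{Introduction}

When the Lebesgue exponent is an even integer, Plancherel's Theorem turns a Fourier extension inequality on a hypersurface into an estimate for a convolution of measures.
Pointwise bounds for convolution powers then lead to optimal constants, see the survey \cite{FOS17}.
On the paraboloid these powers can be computed exactly \cite{Ca09, Fo07, HZ06}.

Once the paraboloid is perturbed, explicit formulae give way to inequalities.
Oliveira e Silva and Quilodr\'an compared the perturbed and unperturbed convolutions, first for two factors \cite{OSQ16} and then for any number of factors \cite{OSQ18}.
This note gives a simpler proof of the latter result.

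\medskip

Fix integers $d\geq1$ and $n\geq2$.
For a convex function $\phi\in C^1(\R^d)$, put $\psi=|\cdot|^2+\phi$.
The projection measure $\nu$ on the graph of $\psi$ is the image of Lebesgue measure under $\by\mapsto(\by,\psi(\by))$.
Its $n$-fold convolution is thus determined by
\begin{equation}\label{eq:def}
\int_{\R^{d+1}}u\d\nu^{\ast(n)}
=\int_{(\R^d)^n}u\Big(\sum_{i=1}^n\by_i,\sum_{i=1}^n\psi(\by_i)\Big)\d\by_1\ldots\d\by_n,
\end{equation}
for Borel functions $u\geq0$.
We write $\nu_0$ in place of $\nu$ when $\phi=0$.
The main theorem is the following, which is \cite[Theorem 1.1]{OSQ18}.

\begin{theorem}\label{thm:main}
Let $d\geq1$ and $n\geq2$, and let $\phi\in C^1(\R^d)$ be strictly convex.
Then
\begin{equation}\label{eq:main}
\nu^{\ast(n)}(\bxi,\tau)<\nu_0^{\ast(n)}\big(\bxi,\tau-n\phi(\bxi/n)\big)
\end{equation}
at every point of the set $\Omega:=\{(\bxi,\tau)\in\R^{d+1}:\tau>n\psi(\bxi/n)\}$, which is the interior of the support of $\nu^{\ast(n)}$.
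\end{theorem}

\noindent The two sides of \eqref{eq:main} are values of continuous densities, whose existence is part of Proposition \ref{prop:polar} below.
The hypothesis $\phi\geq0$ made in \cite{OSQ18} is not needed.

\medskip

The proof in \cite{OSQ18} constructs a pair of mutually inverse nonlinear maps of $\R^{d(n-1)}\setminus\{0\}$ which exchange the perturbed and unperturbed level sets.
It differentiates them with the Implicit Function Theorem, computes their Jacobians with the Matrix Determinant Lemma, and bounds these Jacobians, with a separate argument for $(d,n)=(1,2)$.
Strictness comes from compactness and a limiting argument.
Here we dispense with the maps, the Jacobians, the case distinction and the limit.
In polar coordinates on the subspace $\sum_i\by_i=0$, each side of \eqref{eq:main} is the integral of a fraction over the same sphere.
The perturbation makes the numerator no larger and the denominator strictly larger, and this is the whole proof.

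The ingredients have precedents.
Orthogonal splitting along the diagonal is familiar from \cite{Ca09, HZ06}.
Spherical formulae equivalent to \eqref{eq:polar} were derived for $C^2$ functions, by means of the implicit maps, in \cite[\S2.2]{OSQ16} for $d=n=2$ and in \cite[Proposition 2.1]{OSQ18} in general.
It is remarked in \cite[\S2.2]{OSQ16} that the first of these already yields a weak form of the comparison.
Chen and Yang \cite[Proposition 3.1]{CY26} integrate along rays from the minimum to bound the area between level curves of a strongly convex function.
Our estimate for the denominator is a one-variable instance of the gradient inequality associated with Polyak \cite{Po63}, and it occurs in the proof of \cite[Lemma 2.6]{OSQ18} as a device for the exceptional pair $(d,n)=(1,2)$.
What we add is the observation that this estimate, inserted directly into the polar formula, settles every case, strictness included.

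The same formula gives a quick route to the application in \cite[Theorem 1.2]{OSQ18}.
The two alternative hypotheses on $\phi''$ made there amount to $\inf\phi''=0$.

\begin{theorem}\label{thm:app}
Let $\phi\in C^2(\R)$ be strictly convex, with $\inf\phi''=0$.
Then every nonzero $f\in L^2(\R)$ satisfies
\begin{equation}\label{eq:app}
Q(f):=\frac{\|f\nu\ast f\nu\ast f\nu\|_{L^2(\R^2)}^2}{\|f\|_{L^2(\R)}^6}<\frac{\pi}{\sqrt3}.
\end{equation}
For each $x\in\R$, the functions $f_a(y)=e^{-a(\psi(y)-\psi(x)-\psi'(x)(y-x))}$ satisfy
\begin{equation}\label{eq:limit}
\lim_{a\to\infty}Q(f_a)=\frac{2\pi}{\sqrt3\,(2+\phi''(x))}.
\end{equation}
In particular, the constant $\pi/\sqrt3$ is optimal and is not attained.
\end{theorem}

\noindent For related extension inequalities on the curves $s=|y|^p$, see \cite{BOSQ18}.

\medskip

{\bf Overview.}
We compute the density of $\nu^{\ast(n)}$ in \S\ref{ssec:polar} and estimate it in \S\ref{ssec:pointwise}.
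These two subsections contain the entire proof of Theorem \ref{thm:main} and use none of the works cited.
Theorem \ref{thm:app} is deduced in \S\ref{sec:parabolas}.

\medskip

{\bf Notation.}
Let $V=\{(\by_1,\ldots,\by_n)\in(\R^d)^n:\sum_i\by_i=0\}$, a Euclidean space of dimension $m:=d(n-1)\geq1$.
Its unit sphere is denoted by $\Sph$, so that $\bom=(\bom_1,\ldots,\bom_n)\in\Sph$ means $\sum_i\bom_i=0$ and $\sum_i|\bom_i|^2=1$.
Surface measure on $\Sph$ is denoted by $\mu$; if $m=1$, this is counting measure on two points.

\section{The comparison principle}\label{sec:comparison}

\subsection{Convolutions in polar coordinates}\label{ssec:polar}
Let $\phi\in C^1(\R^d)$ be convex.
For $\bxi\in\R^d$ and $\bom\in\Sph$, set
\[
H(r):=\sum_{i=1}^n\phi(\bxi/n+r\bom_i)-n\phi(\bxi/n),\qquad g(r):=r^2+H(r).
\]
The function $H$ is convex and $C^1$, with $H(0)=0$, and $H'(0)=0$ because $\sum_i\bom_i=0$.
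Hence $H,H'\geq0$ on $[0,\infty)$.
It follows that $g$ is an increasing bijection of $[0,\infty)$, with $g'(r)\geq2r$.
For $t>0$, let $\alpha=\alpha(\bxi,\bom,t)>0$ be the solution of $g(\alpha)=t$.

\begin{proposition}\label{prop:polar}
The measure $\nu^{\ast(n)}$ vanishes outside $\Omega$.
On $\Omega$ it has the positive, continuous density
\begin{equation}\label{eq:polar}
\nu^{\ast(n)}(\bxi,\tau)=n^{-\frac d2}\int_{\Sph}\frac{\alpha^{m-1}}{g'(\alpha)}\d\mu_{\bom},
\qquad\text{where } t=\tau-n\psi(\bxi/n).
\end{equation}
In particular, its support is $\{\tau\geq n\psi(\bxi/n)\}$, whose interior is $\Omega$.
\end{proposition}

\begin{proof}
In \eqref{eq:def}, write $\by_i=\bxi/n+r\bom_i$, with $\bxi\in\R^d$, $r>0$ and $\bom\in\Sph$.
This is the orthogonal splitting $(\R^d)^n=V^\perp\oplus V$, with polar coordinates on $V$.
The map $\bxi\mapsto(\bxi/n,\ldots,\bxi/n)\in V^\perp$ multiplies lengths by $n^{-1/2}$, so the volume element is $n^{-d/2}r^{m-1}\d r\d\mu_{\bom}\d\bxi$.
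Moreover, $\sum_i\by_i=\bxi$ and $\sum_i|\by_i|^2=|\bxi|^2/n+r^2$, whence $\sum_i\psi(\by_i)=n\psi(\bxi/n)+g(r)$.
The one-variable substitution $t=g(r)$ now gives
\begin{align*}
\int u\d\nu^{\ast(n)}
&=n^{-\frac d2}\int_{\R^d}\int_{\Sph}\int_0^\infty u\big(\bxi,n\psi(\bxi/n)+g(r)\big)\,r^{m-1}\d r\d\mu_{\bom}\d\bxi\\
&=n^{-\frac d2}\int_{\R^d}\int_{\Sph}\int_0^\infty u\big(\bxi,n\psi(\bxi/n)+t\big)\,\frac{\alpha^{m-1}}{g'(\alpha)}\d t\d\mu_{\bom}\d\bxi.
\end{align*}
By Tonelli's Theorem, the density is \eqref{eq:polar} on $\Omega$ and zero elsewhere.

Both $g(r)$ and $g'(r)$ are jointly continuous in $(\bxi,\bom,r)$.
For $0<a<b$, the set $\{a<\alpha<b\}=\{g(a)<t<g(b)\}$ is therefore open, so $\alpha$ is continuous in $(\bxi,\bom,t)$.
The integrand in \eqref{eq:polar} is thus positive and jointly continuous.
Since $\Sph$ is compact, the integral is positive and continuous.
\end{proof}

\subsection{A pointwise inequality along rays}\label{ssec:pointwise}

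\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(\bxi,\tau)\in\Omega$, and put
\[
t=\tau-n\psi(\bxi/n)=\big(\tau-n\phi(\bxi/n)\big)-|\bxi|^2/n>0.
\]
For the unperturbed paraboloid, $g(r)=r^2$, so Proposition \ref{prop:polar} gives
\begin{equation}\label{eq:model}
\nu_0^{\ast(n)}\big(\bxi,\tau-n\phi(\bxi/n)\big)=n^{-\frac d2}\int_{\Sph}\frac{(\sqrt t)^{m-1}}{2\sqrt t}\d\mu_{\bom}.
\end{equation}
Return to $\phi$, and fix $\bom\in\Sph$.
Some $\bom_i$ is nonzero, so $H$ is strictly convex and $H'$ is strictly increasing.
Hence $H'(\alpha)>0$ and $0\leq H(\alpha)\leq\alpha H'(\alpha)$.
As $\alpha^2+H(\alpha)=t$, we have $\alpha\leq\sqrt t$ and
\[
g'(\alpha)^2=4\alpha^2+4\alpha H'(\alpha)+H'(\alpha)^2>4\alpha^2+4H(\alpha)=4t.
\]
Since $m\geq1$, it follows that
\[
\frac{\alpha^{m-1}}{g'(\alpha)}<\frac{(\sqrt t)^{m-1}}{2\sqrt t},\qquad\text{for every }\bom\in\Sph.
\]
Integrating over $\Sph$ and comparing \eqref{eq:polar} with \eqref{eq:model}, we obtain \eqref{eq:main}.
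\end{proof}

\begin{remark}
If $\phi\in C^1(\R^d)$ is merely convex, the same lines prove \eqref{eq:main} with $\leq$ in place of $<$.
The cruder bound $g'(\alpha)\geq2\alpha$ would leave the factor $\alpha^{m-2}$, which can be estimated through $\alpha\leq\sqrt t$ only if $m\geq2$.
This is why $m=1$, that is $(d,n)=(1,2)$, appears as an exceptional case in \cite{OSQ18}.
\end{remark}

\section{Perturbed parabolas}\label{sec:parabolas}
In this section $d=1$ and $n=3$, so $m=2$ and the right-hand side of \eqref{eq:model} equals $\pi/\sqrt3$.
The use of the Cauchy--Schwarz inequality goes back to Foschi \cite{Fo07}, and the trial functions $f_a$ are those of \cite{OSQ16, OSQ18}.

\begin{proof}[Proof of Theorem \ref{thm:app}]
For $\by=(y_1,y_2,y_3)\in\R^3$, let
\[
\Phi(\by)=\Big(\sum_iy_i,\sum_i\psi(y_i)\Big),\qquad F(\by)=f(y_1)f(y_2)f(y_3).
\]
Then $f\nu\ast f\nu\ast f\nu$ is the image of $F\d\by$ under $\Phi$, and $K:=\nu^{\ast(3)}$ is the density of the image of $\d\by$.
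Off the diagonal $y_1=y_2=y_3$ we have $\Phi(\by)\in\Omega$, and so $0<K\circ\Phi<\pi/\sqrt3$ by Proposition \ref{prop:polar} and Theorem \ref{thm:main}.
For Borel $G\in L^2(\R^2)$, the Cauchy--Schwarz inequality gives
\[
\Big(\int|F|\,|G\circ\Phi|\d\by\Big)^2
\leq\int|F|^2\,(K\circ\Phi)\d\by\int\frac{|G\circ\Phi|^2}{K\circ\Phi}\d\by,
\]
and the last integral equals $\|G\|_{L^2(\Omega)}^2$.
By duality,
\begin{equation}\label{eq:CS}
\|f\nu\ast f\nu\ast f\nu\|_{L^2(\R^2)}^2\leq\int|F|^2\,(K\circ\Phi)\d\by,
\end{equation}
which implies \eqref{eq:app}.
If $F=u\circ\Phi$ for some function $u$, then $f\nu\ast f\nu\ast f\nu=uK$, and both sides of \eqref{eq:CS} equal $\int|u|^2K^2$.

This applies to $f=f_a$.
Thus $Q(f_a)$ is the mean of the bounded function $K\circ\Phi$ with respect to the probability measure $\prod_i f_a(y_i)^2\|f_a\|_{L^2}^{-2}\d y_i$.
The function $\psi(y)-\psi(x)-\psi'(x)(y-x)$ is at least $(y-x)^2$ everywhere, and at most $C(y-x)^2$ near $x$.
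Hence, for $a\geq1$ and $\varepsilon>0$,
\[
\|f_a\|_{L^2}^2\geq ca^{-\frac12},\qquad \int_{|y-x|>\varepsilon}f_a^2\d y\leq\sqrt\pi\,e^{-a\varepsilon^2},
\]
with $c>0$ independent of $a$.
The probability measures therefore concentrate at $(x,x,x)$ as $a\to\infty$.

Now let $\by\to(x,x,x)$ off the diagonal, and write $(\xi,\tau)=\Phi(\by)$.
Then $\xi/3\to x$ and $t=\tau-3\psi(\xi/3)\to0$.
Since $g'(0)=0$, the Mean Value Theorem provides $0<\beta<\alpha\leq\sqrt t$ such that
\[
\frac{g'(\alpha)}{\alpha}=g''(\beta)=\sum_{i=1}^3\omega_i^2\,\psi''(\xi/3+\beta\omega_i).
\]
This tends to $\psi''(x)=2+\phi''(x)$, uniformly in $\bom\in\Sph$.
By \eqref{eq:polar}, $K(\Phi(\by))\to2\pi/(\sqrt3\,\psi''(x))$, and \eqref{eq:limit} follows.
Finally, $\inf\phi''=0$ gives $\sup Q=\pi/\sqrt3$.
\end{proof}

\end{document}
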